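\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ho}{\mathring{H}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the self-adjoint realisation\\ of Ter-Martirosyan--Skornyakov Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michelangeli and Ottolini showed that the Ter-Martirosyan--Skornyakov asymptotics yields all self-adjoint point interactions between two particles, and that for two identical fermions and a third particle it yields self-adjoint Hamiltonians once it is read as an operator identity between $H^{-1/2}$ charges. We give a short, self-contained proof, valid for all masses. A dilation argument identifies the deficiency space together with its norm, and one subtraction in an integral kernel gives the critical bound for all non-zero angular momenta at once. No trace theorem, cut-off approximation, partial-wave estimate, or classification theorem for extensions is invoked. An explicit example shows that the point-wise asymptotics alone need not define a symmetric operator.
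\end{abstract}

\noindent
{\bf Keywords:} Point interactions, self-adjoint extensions, Ter-Martirosyan--Skornyakov condition, space of charges.

\section{Introduction}

A Hamiltonian of zero-range interaction acts freely as long as no two particles coincide. The interaction is encoded in its domain, through the way in which wave-functions diverge at the coincidence configurations. The physically relevant prescription is the Ter-Martirosyan--Skornyakov (TMS) condition, which is implemented in three steps.
\begin{itemize}
\item[1.] Restrict the free Hamiltonian to functions supported away from the coincidence set, and call $\Ho$ the closure.
\item[2.] Describe $\cD(\Ho^*)$. Each of its elements $g$ carries a \emph{charge} $\xi$, and the TMS condition asks that
\begin{equation}\label{eq:TMS}
\int_{|q|<R}\widehat g(p,q)\,\ud q\;=\;(4\pi R+\alpha)\,\widehat\xi(p)+o(1)\qquad\text{as }R\to+\infty\,.
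\end{equation}
Here $q$ is conjugate to the relative position of the interacting pair, $p$ denotes the remaining momenta, and $\alpha\in\R$ is proportional to the inverse scattering length.
\item[3.] Decide in which sense \eqref{eq:TMS} selects a self-adjoint restriction of $\Ho^*$.
\end{itemize}

Michelangeli and Ottolini \cite{MO} carried this out for two particles and for the ``2+1 fermionic system''. The purpose of this note is to prove their result more simply.

Section \ref{sec:history} recalls the earlier arguments and says which parts are replaced. Section \ref{sec:two} proves the two-body statement (Theorem \ref{thm:two}, which is \cite[Theorem 1 and Section 3.2]{MO}). Section \ref{sec:three} proves the three-body statement (Theorem \ref{thm:three}, which is \cite[Proposition 5]{MO} with the conclusions drawn from it in \cite[Section 4.3]{MO}), including everything on which it rests. Two slips in the original formulations are corrected in Remarks \ref{rem:shift} and \ref{rem:S0}. Section \ref{sec:final} shows that the functional form of the TMS condition cannot be replaced by the point-wise one. The little operator theory that we need is proved in Appendix \ref{app}.

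The Fourier transform is unitary, and scalar products are anti-linear in the first entry. We write $\langle p\rangle=(1+p^2)^{1/2}$, $H^s=H^s(\R^3)$, and $\|\xi\|_{H^s}=\|\langle p\rangle^s\widehat\xi\|_2$. The bracket $\langle\xi,\eta\rangle=\int\overline{\widehat\xi}\,\widehat\eta$ also denotes the duality between $H^{-s}$ and $H^s$. Constants in $\lesssim$ and $\approx$ may depend on the mass, on $\lambda$, and on $s$.

\section{A retrospective on the existing proofs}\label{sec:history}

The contact condition goes back to Bethe and Peierls \cite{BP} and, for three particles, to Skornyakov and Ter-Martirosyan \cite{STM}. It was turned into a problem of self-adjoint extension by Berezin and Faddeev \cite{BF} and by Minlos and Faddeev \cite{MF}. The two-body operators are classical \cite[Chapter I.1]{AGHH}. For the 2+1 system above the stability threshold of the mass, Correggi, Dell'Antonio, Finco, Michelangeli, and Teta \cite{C12,C15} constructed Hamiltonians by quadratic forms.

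The construction in \cite{MO} holds for every mass and is based on the Kre{\u\i}n-Vi\v{s}ik-Birman theory (see \cite{AS}). It was continued in \cite{MO2} and adapted to three bosons in \cite{M} and \cite[Chapter 6]{GM}. Its abstract part can also be obtained from Posilicano's boundary triple \cite{P}. There, however, the minimal domain is by definition the kernel of a trace map, and that map is assumed to be onto. Both facts have to be verified for the model at hand.

The analytic work in \cite{MO} has three components.
\begin{itemize}
\item[(a)] The domain and the Friedrichs extension of $\Ho$ are found by a trace theorem and two approximation arguments \cite[Lemmas 1 and 3, Appendices B and C]{MO}. The deficiency space is deduced afterwards.
\item[(b)] The norm on the deficiency space is equivalent to the $H^{-1/2}$-norm of the charge. This is imported from \cite[Lemma B.2]{C15}.
\item[(c)] The charge operator $T_\lambda$ maps $H^{3/2}$ to $H^{1/2}$ in each sector of angular momentum $\ell\geqslant1$. This takes a Legendre expansion, $\ell$ integrations by parts, and a separate Schur test \cite[Proposition 4]{MO}.
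\end{itemize}

We reverse the order in (a): the deficiency space is computed first, and the domain and the Friedrichs extension follow by orthogonality. For three particles, testing against product functions reduces that computation to Lemma \ref{lem:dilation}, a geometric series of dilations which also gives (b). Component (c) is replaced by the one-line inequality \eqref{eq:subtract}. The resulting bound is uniform in $\ell$, as is needed to sum over the sectors, and it holds for a larger range of Sobolev exponents.

The remaining ingredients are not new. Lemma \ref{lem:abstract} is the elementary core of the theories in \cite{AS,P}, and Section \ref{sec:two} is an economical arrangement of standard arguments. The operators $T_\lambda$, $W_\lambda$, $\cA_{\lambda,\alpha}$ are used as in \cite{MO}, from which we also take the weights and the counter-example in Proposition \ref{prop:T}(i). Lemma \ref{lem:dilation} is an inequality of Hardy type, and summing over dyadic scales is a familiar way to prove such inequalities (compare \cite{D}). The subtraction in \eqref{eq:subtract} is the usual way to exploit a vanishing mean.

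\section{The two-body point interaction}\label{sec:two}

\subsection{The adjoint and its asymptotics}

In both models we use the following integrals, where $a>0$ and $k\in\R^3$:
\begin{equation}\label{eq:integrals}
\int_{\R^3}\frac{\ud q}{(|q+k|^2+a^2)^2}=\frac{\pi^2}{a}\,,\qquad
\int_{|q|<R}\frac{\ud q}{|q+k|^2+a^2}=4\pi R-2\pi^2a+o(1)\,.
\end{equation}
For $k=0$ they are computed in polar coordinates. Translating the ball exchanges two sets of equal volume $O(R^2)$ on which the second integrand is $R^{-2}+O(R^{-3})$, so $k$ contributes only $O(R^{-1})$.

Let $\Ho=-\Delta$ on the $H^2$-closure of $C_0^\infty(\R^3\setminus\{0\})$. Fix $\lambda>0$, let $L=-\Delta+\lambda$ on $H^2$, and for $\xi\in\C$ set $\widehat u_\xi(p)=\xi/(p^2+\lambda)$. Thus $\|u_\xi\|_2^2=\pi^2|\xi|^2/\sqrt\lambda$.

\begin{lemma}\label{lem:two}
One has $\ker(\Ho^*+\lambda)=\{u_\xi\,|\,\xi\in\C\}$ and $\cD(\Ho)=\{f\in H^2\,|\,\int\widehat f=0\}$. The latter space is dense in $H^1$. The domain of $\Ho^*$ consists of the functions
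\begin{equation}\label{eq:dec}
g=F+u_\xi\,,\qquad F=f+L^{-1}u_\eta\,,
\end{equation}
with uniquely determined $f\in\cD(\Ho)$ and $\xi,\eta\in\C$. For such $g$, $(\Ho^*+\lambda)g=LF$ and
\begin{equation}\label{eq:asym2}
\int_{|p|<R}\widehat g(p)\,\ud p=(4\pi R-2\pi^2\sqrt\lambda)\,\xi+\frac{\pi^2}{\sqrt\lambda}\,\eta+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
A function $u\in L^2$ lies in $\ker(\Ho^*+\lambda)$ exactly when the distribution $(-\Delta+\lambda)u$ is supported at the origin, that is, when $(p^2+\lambda)\widehat u$ is a polynomial. Square-integrability forces the polynomial to be constant. Since $\langle u_1,Lf\rangle=\int\widehat f$ and $u_1\notin H^1$, the statements on $\cD(\Ho)$ and $\Ho^*$ follow from Lemma \ref{lem:abstract}(i),(iv). Finally, \eqref{eq:integrals} gives \eqref{eq:asym2}.
\end{proof}

\subsection{Self-adjoint extensions and the TMS condition}

\begin{theorem}\label{thm:two}
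Let $\lambda>0$.
\begin{itemize}
\item[(i)] The self-adjoint extensions of $\Ho$ are the restrictions $\Ho^{(\tau)}$ of $\Ho^*$, $\tau\in\R\cup\{\infty\}$, defined in terms of \eqref{eq:dec} by $\eta=\tau\xi$ if $\tau\in\R$ and by $\xi=0$ if $\tau=\infty$. They act as $\widehat g\mapsto p^2\widehat g-\xi$. The operator $\Ho^{(\infty)}$ has domain $H^2$ and is the Friedrichs extension.
\item[(ii)] Let $\alpha,\tau\in\R$ be related by $\tau=2\sqrt\lambda\,(4\pi\alpha+\sqrt\lambda)$. Then $g\in\cD(\Ho^*)$ belongs to $\cD(\Ho^{(\tau)})$ if and only if, for some $c\in\C$ (necessarily $c=4\pi\xi$),
\begin{equation}\label{eq:TMS2}
\int_{|p|<R}\widehat g(p)\,\ud p=c\,(R+2\pi^2\alpha)+o(1)\,.
\end{equation}
\item[(iii)] For $\tau\in\R$, the operator $\Ho^{(\tau)}$ is bounded below, its form domain is $H^1\dotplus\ker(\Ho^*+\lambda)$, and
\begin{equation}\label{eq:form}
\Ho^{(\tau)}[F+u_\xi]+\lambda\|F+u_\xi\|_2^2=\|\nabla F\|_2^2+\lambda\|F\|_2^2+\tau\frac{\pi^2}{\sqrt\lambda}|\xi|^2\,.
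\end{equation}
The bottom of the spectrum of $\Ho^{(\tau)}+\lambda$ is non-negative if and only if $\tau\geqslant0$, and positive if and only if $\tau>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Operators between $\Ho$ and $\Ho^*$ correspond to subspaces $V\subset\C^2$ of pairs $(\xi,\eta)$. By Green's identity \eqref{eq:Green}, the adjoint corresponds to the annihilator of $V$ for the non-degenerate form $\overline\eta\xi'-\overline\xi\eta'$. Hence self-adjointness means that $V$ is a line on which $\overline\xi\eta$ is real, and these are the lines listed. The action, and the density in $H^1$ that identifies the Friedrichs extension, come from Lemma \ref{lem:two}.

(ii) Compare \eqref{eq:TMS2} with \eqref{eq:asym2}.

(iii) On the operator domain, \eqref{eq:form} is the identity
\[
\langle F+u_\xi,LF\rangle=\langle F,LF\rangle+\tau\|u_\xi\|_2^2\,.
\]
Condition \eqref{eq:TMS2} does not involve $\lambda$. Therefore, with respect to any other $\lambda'>0$, the same operator has the parameter $\tau'=2\sqrt{\lambda'}(4\pi\alpha+\sqrt{\lambda'})$. The charge of $g$ is unchanged, and its regular part $F'$ differs from $F$ by $\xi$ times a fixed $H^2$-function. Take $\lambda'$ so large that $\tau'>0$. Then \eqref{eq:form} for $\lambda'$ shows that $\Ho^{(\tau)}\geqslant-\lambda'$, and that the form norm is equivalent to $\|F'\|_{H^1}+|\xi|$, hence to $\|F\|_{H^1}+|\xi|$.

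For each $\xi$ the admissible $F$ fill a translate of $\cD(\Ho)$, which is dense in $H^1$. Completing gives the form domain, and \eqref{eq:form} extends by continuity. The right-hand side of \eqref{eq:form} equals $\tau\|u_\xi\|_2^2$ when $F=0$, and for $\tau\geqslant0$ it is at least $\frac12\min\{\lambda,\tau\}\|F+u_\xi\|_2^2$. This proves the last claim.
\end{proof}

\begin{remark}\label{rem:shift}
In the arXiv text of \cite[Theorem 1(ii)]{MO} the sign criterion appears without the shift by $\lambda$. The shift is necessary, because $\Ho^{(0)}u_1=-\lambda u_1$. Applying (iii) for every $\lambda'>0$ shows that $\Ho^{(\tau)}$ itself is non-negative exactly when $\alpha\geqslant0$. Note also that \eqref{eq:TMS2} is \eqref{eq:TMS} with $8\pi^3\alpha$ in place of $\alpha$; we keep both normalisations of \cite{MO}.
\end{remark}

\section{TMS Hamiltonians for two fermions and a third particle}\label{sec:three}

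\subsection{The model and its space of charges}

Let $m>0$ be the mass of the third particle, and put $\mu=2/(m+1)\in(0,2)$ and $\nu=1-\mu^2/4$. The Hilbert space $\cH$ consists of the functions in $L^2(\R^3\times\R^3)$ that are anti-symmetric under $x\leftrightarrow y$. The free Hamiltonian is
\[
H_{\mathrm{free}}=-\Delta_x-\Delta_y-\mu\nabla_x\cdot\nabla_y\qquad\text{on}\qquad H^2_{\mathrm f}:=H^2(\R^6)\cap\cH\,.
\]
Let $\Gamma=\{x=0\}\cup\{y=0\}$, and let $\Ho$ now be the restriction of $H_{\mathrm{free}}$ to the elements of $\cH$ that lie in the $H^2$-closure of $C_0^\infty(\R^6\setminus\Gamma)$. For fixed $\lambda>0$, the operator $L=H_{\mathrm{free}}+\lambda$ multiplies Fourier transforms by
\begin{equation}\label{eq:D}
\begin{split}
D(p,q)&=p^2+q^2+\mu\,p\cdot q+\lambda\\
&=|q+\tfrac\mu2p|^2+\nu p^2+\lambda\;\approx\;1+p^2+q^2\,.
\end{split}
\end{equation}
Its graph norm is thus equivalent to the $H^2$-norm, and $\Ho+\lambda$ is a closed, densely defined restriction of $L$.

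We introduce the spaces
\[
X=L^2\Big(\R^3,\frac{\ud p}{\langle p\rangle}\Big)\,,\qquad
Y=L^2\Big(\R^6,\frac{\ud p\,\ud q}{\pi^2(1+p^2+q^2)^2}\Big)\,,
\]
so that $X$ is the Fourier image of $H^{-1/2}$, and we write $\partial a(p,q)=a(p)-a(q)$. By \eqref{eq:integrals}, \emph{a function of $p$ alone, or of $q$ alone, has the same norm in $Y$ as in $X$}. In particular $\|\partial a\|_Y\leqslant2\|a\|_X$. The following converse is the first of our two main steps.

\begin{lemma}\label{lem:dilation}
If $a:\R^3\to\C$ is measurable and $\partial a\in Y$, then $\partial a=\partial b$ for a unique $b\in X$, and $\|b\|_X\leqslant5\|\partial a\|_Y$.
\end{lemma}

\begin{proof}
For $b\in X$ and $v\in Y$, changes of variables give
\[
\|b(2\,\cdot)\|_X\leqslant\tfrac12\|b\|_X\,,\quad
\|v(2\,\cdot,\cdot)\|_Y\leqslant\sqrt2\,\|v\|_Y\,,\quad
\|v(2\,\cdot,2\,\cdot)\|_Y\leqslant\tfrac12\|v\|_Y\,.
\]
The function $z(p):=a(p)-a(2p)$ equals $\partial a(p,q)-\partial a(2p,q)$, so the second bound gives $\|z\|_X\leqslant(1+\sqrt2)\|\partial a\|_Y$. By the first bound,
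\[
b:=\sum_{n\geqslant0}z(2^n\,\cdot)
\]
converges in $X$, with $\|b\|_X\leqslant2\|z\|_X\leqslant5\|\partial a\|_Y$. Since $b-b(2\,\cdot)=z$, the function $a-b$ is invariant under $p\mapsto2p$. The third bound, applied to $v=\partial(a-b)\in Y$, then gives $v=0$. Uniqueness holds because $X$ contains no non-zero constant.
\end{proof}

For $\xi\in H^{-1/2}$ and $F\in H^2(\R^6)$ define
\[
\widehat u_\xi(p,q)=\frac{\widehat\xi(p)-\widehat\xi(q)}{D(p,q)}\,,\qquad
\widehat{\gamma F}(p)=\int_{\R^3}\widehat F(p,q)\,\ud q\,.
\]
Then $u_\xi\in\cH$. The Cauchy--Schwarz inequality gives $\iint|\widehat\xi(p)\widehat F(p,q)|\lesssim\|\xi\|_{H^{-1/2}}\|F\|_{H^2}$. Hence the integral defining $\gamma F$ converges absolutely for almost every $p$, the map $\gamma:H^2(\R^6)\to H^{1/2}$ is bounded, and by anti-symmetry
\begin{equation}\label{eq:dual}
\langle u_\xi,LF\rangle=2\langle\xi,\gamma F\rangle\qquad(F\in H^2_{\mathrm f})\,.
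\end{equation}
We also set $W_\lambda\eta:=2\gamma L^{-1}u_\eta$. By \eqref{eq:integrals} and \eqref{eq:D} this is the operator of \cite{MO}:
\[
\widehat{W_\lambda\eta}(p)=\frac{2\pi^2\,\widehat\eta(p)}{\sqrt{\nu p^2+\lambda}}-2\int_{\R^3}\frac{\widehat\eta(q)}{D(p,q)^2}\,\ud q\,.
\]

\begin{proposition}\label{prop:charges}
Let $\lambda>0$ and $\cN=\ker(\Ho^*+\lambda)$.
\begin{itemize}
\item[(i)] $\cN=\{u_\xi\,|\,\xi\in H^{-1/2}\}$, and $\|u_\xi\|_\cH\approx\|\xi\|_{H^{-1/2}}$.
\item[(ii)] $\cD(\Ho)=\{f\in H^2_{\mathrm f}\,|\,\gamma f=0\}$, and the Friedrichs extension of $\Ho$ is $H_{\mathrm{free}}$. The domain of $\Ho^*$ consists of the functions
\begin{equation}\label{eq:dec3}
g=F+u_\xi\,,\qquad F=f+L^{-1}u_\eta\,,
\end{equation}
with uniquely determined $f\in\cD(\Ho)$ and $\xi,\eta\in H^{-1/2}$, and $(\Ho^*+\lambda)g=LF$.
\item[(iii)] $W_\lambda:H^{-1/2}\to H^{1/2}$ is a bounded bijection, and
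\[
\langle\xi,\eta\rangle_{W_\lambda}:=\langle\xi,W_\lambda\eta\rangle=\langle u_\xi,u_\eta\rangle_\cH
\]
is a scalar product on $H^{-1/2}$ equivalent to the usual one.
\end{itemize}
\end{proposition}

\begin{proof}
(i) On test functions $\gamma F=(2\pi)^{3/2}F(\cdot,0)$. By continuity $\gamma$ vanishes on $\cD(\Ho)$, so \eqref{eq:dual} gives $u_\xi\in\cN$.

Conversely, let $u\in\cN$. Then $v:=D\widehat u$ is an anti-symmetric element of $Y$. For $\phi,\psi\in C_0^\infty(\R^3\setminus\{0\})$ one has $\phi\otimes\psi-\psi\otimes\phi\in\cD(\Ho)$, whence
\[
\iint\overline{\widehat\phi(p)\,\widehat\psi(q)}\;v(p,q)\,\ud p\,\ud q=0\,.
\]
Since $\|\phi\otimes\psi\|_{H^2}\lesssim\|\phi\|_{H^2}\|\psi\|_{H^2}$, Lemma \ref{lem:two} extends this identity to all $\phi,\psi\in H^2$ with $\int\widehat\phi=\int\widehat\psi=0$. Fix a ball $B$ of volume one and put $a(p)=\int_Bv(p,q)\,\ud q$. For bounded boxes $E,E'\subset\R^3$ choose
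\[
\widehat\phi=\mathbf 1_E-|E|\,\mathbf 1_B\,,\qquad\widehat\psi=\mathbf 1_{E'}-|E'|\,\mathbf 1_B\,.
\]
As $v$ is anti-symmetric, the identity becomes $\iint_{E\times E'}(v-\partial a)=0$. Thus $v=\partial a$, and Lemma \ref{lem:dilation} gives $u=u_\xi$ for a unique $\xi\in H^{-1/2}$. It also gives $\|u_\xi\|_\cH\approx\|\partial\widehat\xi\|_Y\approx\|\widehat\xi\|_X$.

(ii) The statements on $\cD(\Ho)$ and $\Ho^*$ follow from (i), \eqref{eq:dual}, and Lemma \ref{lem:abstract}(i). By Lemma \ref{lem:abstract}(iv), it remains to show that $u_\xi\in H^1(\R^6)$ implies $u_\xi=0$. In that case $\iint|\partial\widehat\xi|^2/D<\infty$, so for almost every $p$ the function $\widehat\xi(p)-\widehat\xi(\cdot)$ lies in $L^2(\R^3,\langle q\rangle^{-2}\ud q)$. Two such functions differ by a constant, and this space contains no non-zero constant. Hence $\widehat\xi$ is almost everywhere constant and $u_\xi=0$.

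(iii) The identity is \eqref{eq:dual} with $F=L^{-1}u_\eta$, and the equivalence is (i). Therefore $W_\lambda$ is the Riesz isomorphism, for this scalar product, of $H^{-1/2}$ onto its dual $H^{1/2}$.
\end{proof}

We write $H^{-1/2}_{W_\lambda}$ for $H^{-1/2}$ with this scalar product. The map $U_\lambda:u_\xi\mapsto\xi$ is then unitary from $\cN$ onto $H^{-1/2}_{W_\lambda}$.

\subsection{The charge operator}

Define
\begin{equation}\label{eq:T}
\widehat{T_\lambda\xi}(p)=2\pi^2\sqrt{\nu p^2+\lambda}\;\widehat\xi(p)+\widehat{Q_\lambda\xi}(p)\,,\qquad
\widehat{Q_\lambda\xi}(p)=\int_{\R^3}\frac{\widehat\xi(q)}{D(p,q)}\,\ud q\,.
\end{equation}
By Cauchy--Schwarz the integral converges absolutely if $\xi\in H^s$ for some $s>-\frac12$.

\begin{lemma}\label{lem:asym}
Let $g$ be as in \eqref{eq:dec3}, with $\xi\in H^s$ for some $s>-\frac12$. For almost every $p$, as $R\to+\infty$,
\begin{equation}\label{eq:asym3}
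\int_{|q|<R}\widehat g(p,q)\,\ud q=4\pi R\,\widehat\xi(p)-\widehat{T_\lambda\xi}(p)+\tfrac12\widehat{W_\lambda\eta}(p)+o(1)\,.
\end{equation}
The same holds for every $\xi\in H^{-1/2}$ if the integral in \eqref{eq:T} is restricted to $|q|<R$.
\end{lemma}

\begin{proof}
The contribution of $F$ converges to $\widehat{\gamma F}(p)=\frac12\widehat{W_\lambda\eta}(p)$. That of $u_\xi$ is
\[
\widehat\xi(p)\int_{|q|<R}\frac{\ud q}{D(p,q)}-\int_{|q|<R}\frac{\widehat\xi(q)}{D(p,q)}\,\ud q\,,
\]
and the first integral is $4\pi R-2\pi^2\sqrt{\nu p^2+\lambda}+o(1)$ by \eqref{eq:integrals} and \eqref{eq:D}.
\end{proof}

Thus \eqref{eq:TMS} means $W_\lambda\eta=2(T_\lambda+\alpha)\xi$, which can be solved for $\eta$ exactly when the right-hand side lies in $H^{1/2}$. Let $H^s_+$ be the space of those $\xi\in H^s$ for which $\widehat\xi$ has mean zero on almost every sphere centred at the origin. This is the sum of all the sectors $\ell\geqslant1$. Part (ii) below is our second main step.

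\begin{proposition}\label{prop:T}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] $T_\lambda:H^s\to H^{s-1}$ is bounded for $-\frac12<s<\frac32$, and $T_\lambda$ is symmetric in $L^2(\R^3)$ on the domain $H^1$. However, $T_\lambda H^{3/2}\not\subset H^{1/2}$.
\item[(ii)] $T_\lambda:H^s_+\to H^{s-1}_+$ is bounded for $-\frac12<s<\frac52$, in particular for $s=\frac32$.
\end{itemize}
\end{proposition}

\begin{proof}
Only $Q_\lambda$ needs to be estimated.

(i) By scaling, for $1<t<3$,
\begin{equation}\label{eq:scaling}
\int_{\R^3}\frac{\ud q}{\langle q\rangle^tD(p,q)}\lesssim\int_{\R^3}\frac{\ud q}{|q|^t(\langle p\rangle^2+q^2)}=C_t\,\langle p\rangle^{1-t}\,.
\end{equation}
Cauchy--Schwarz and \eqref{eq:scaling} with $t=s+\frac32$ give
\[
\langle p\rangle^{2s-2}\,|\widehat{Q_\lambda\xi}(p)|^2\lesssim\int_{\R^3}\frac{\langle q\rangle^{s+3/2}\,|\widehat\xi(q)|^2}{\langle p\rangle^{5/2-s}\,D(p,q)}\,\ud q\,.
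\]
Integrating in $p$, by \eqref{eq:scaling} with $t=\frac52-s$, we obtain $\|Q_\lambda\xi\|_{H^{s-1}}\lesssim\|\xi\|_{H^s}$. Symmetry follows from Fubini's theorem, because $1/D$ is positive and symmetric. If $\widehat\xi$ is the indicator of the unit ball, then $\widehat{T_\lambda\xi}(p)\gtrsim\langle p\rangle^{-2}$, so $T_\lambda\xi\notin H^{1/2}$.

(ii) The operator $T_\lambda$ commutes with rotations, hence with their average, so it preserves the vanishing of spherical means. By (i) we may assume $\frac12<s<\frac52$. For $\xi\in H^s_+$ we can subtract from the kernel a function that is radial in $q$:
\begin{equation}\label{eq:subtract}
|\widehat{Q_\lambda\xi}(p)|=\bigg|\int\Big(\frac1{D}-\frac1{p^2+q^2+\lambda}\Big)\widehat\xi(q)\,\ud q\bigg|
\leqslant\frac{\mu|p|}{p^2+\lambda}\int\frac{|q|\,|\widehat\xi(q)|}{D}\,\ud q\,.
\end{equation}
The last integral is $\widehat{Q_\lambda\zeta}(p)$, where $\widehat\zeta(q)=|q||\widehat\xi(q)|$. Part (i) with exponent $s-1$ now gives
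\[
\|Q_\lambda\xi\|_{H^{s-1}}\lesssim\|Q_\lambda\zeta\|_{H^{s-2}}\lesssim\|\zeta\|_{H^{s-1}}\leqslant\|\xi\|_{H^s}\,.\qedhere
\]
\end{proof}

\subsection{The TMS condition as a condition of self-adjointness}

Write $L^2(\R^3)=L^2_{\mathrm{rad}}\oplus H^0_+$, and correspondingly $\xi=\xi_0+\xi_+$. Let $T_\lambda^+$ be the restriction of $T_\lambda$ to $H^{3/2}_+$.

\begin{theorem}\label{thm:three}
Let $m>0$, $\lambda>0$, and $\alpha\in\R$. Let $S_0$ be a densely defined symmetric operator in $L^2_{\mathrm{rad}}$ with $\ran(S_0+\alpha)\subset H^{1/2}$.
\begin{itemize}
\item[(i)] The operator $\cT_\lambda:=S_0\oplus T_\lambda^+$ is densely defined and symmetric in $L^2(\R^3)$, and
\[
\cA_{\lambda,\alpha}:=2\,W_\lambda^{-1}(\cT_\lambda+\alpha)\,,\qquad\cD(\cA_{\lambda,\alpha}):=\cD(\cT_\lambda)\,,
\]
is densely defined and symmetric in $H^{-1/2}_{W_\lambda}$.
\item[(ii)] Let $\widetilde\cA$ be an extension of $\cA_{\lambda,\alpha}$ in $H^{-1/2}_{W_\lambda}$, and let $\Ho_{\langle\alpha\rangle}$ be the restriction of $\Ho^*$ to the functions \eqref{eq:dec3} with
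\begin{equation}\label{eq:functional}
\xi\in\cD(\widetilde\cA)\,,\qquad\eta=\widetilde\cA\,\xi\,.
\end{equation}
Then $\Ho_{\langle\alpha\rangle}$ is a self-adjoint extension of $\Ho$ if and only if $\widetilde\cA$ is self-adjoint in $H^{-1/2}_{W_\lambda}$, or equivalently $U_\lambda^{-1}\widetilde\cA\,U_\lambda$ is self-adjoint in $\cN$.
\item[(iii)] If $g\in\cD(\Ho_{\langle\alpha\rangle})$ has charge $\xi\in\cD(\cT_\lambda)$, then for almost every $p$
\[
\int_{|q|<R}\widehat g(p,q)\,\ud q=(4\pi R+\alpha)\,\widehat\xi(p)+\widehat{S_0\xi_0}(p)-\widehat{T_\lambda\xi_0}(p)+o(1)\,.
\]
In particular, the TMS condition \eqref{eq:TMS} holds whenever $\xi\in H^{3/2}_+$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:T}, $\cT_\lambda$ is symmetric and $\cT_\lambda+\alpha$ takes values in $H^{1/2}$. So $\cA_{\lambda,\alpha}$ is well defined, by Proposition \ref{prop:charges}(iii). Its domain is dense in $L^2$, hence in $H^{-1/2}$, and the form
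\[
\langle\xi',\cA_{\lambda,\alpha}\xi\rangle_{W_\lambda}=2\langle\xi',(\cT_\lambda+\alpha)\xi\rangle
\]
is Hermitian.

(ii) Apply Lemma \ref{lem:abstract}(iii) with $S=\Ho+\lambda$ and $A=U_\lambda^{-1}\widetilde\cA\,U_\lambda$.

(iii) Insert $\frac12W_\lambda\eta=(\cT_\lambda+\alpha)\xi$ into \eqref{eq:asym3}.
\end{proof}

\begin{remark}\label{rem:S0}
The hypothesis in \cite[Proposition 5]{MO} is $\ran S_0\subset H^{1/2}$. For $\alpha\neq0$ the definition of $\cA_{\lambda,\alpha}$ then tacitly requires $\cD(S_0)\subset H^{1/2}$ as well. Our hypothesis is exactly the condition for $\cA_{\lambda,\alpha}$ to be defined on $\cD(\cT_\lambda)$, so it covers every case in which the original statement is meaningful.
\end{remark}

\section{The point-wise condition and concluding remarks}\label{sec:final}

For two particles, the TMS asymptotics by itself selects a self-adjoint operator (Theorem \ref{thm:two}). It is stressed in \cite{MO} that for three particles this fails in general, and that a functional condition such as \eqref{eq:functional} is needed. We close with a direct verification, which is not used above. The charges in it are truncations of the singular charges of \cite[Section 2]{C15}, and the equation for the mass is the one found there, with exponent $s=\frac12$.

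\begin{proposition}\label{prop:pointwise}
Let $\alpha=0$. There is a mass $m>0$ for which $\Ho^*$ is not symmetric on the space of those $g\in\cD(\Ho^*)$ that satisfy \eqref{eq:TMS} for almost every $p$.
\end{proposition}

\begin{proof}
Let $T_0$ be the expression \eqref{eq:T} with $\lambda=0$. Write $p=r\omega$ with $|\omega|=1$. If $\widehat\xi(p)=\omega_3r^{-2}\varphi(r)$, integration over the angles gives
\begin{gather*}
\widehat{T_0\xi}(p)=\omega_3\Big(2\pi^2\sqrt\nu\,\frac{\varphi(r)}r-\int_0^\infty k(r,\rho)\varphi(\rho)\,\ud\rho\Big)\,,\\
k(r,\rho)=-2\pi\int_{-1}^1\frac{t\,\ud t}{r^2+\rho^2+\mu r\rho t}=\int_0^1\frac{4\pi\mu r\rho\,t^2\,\ud t}{(r^2+\rho^2)^2-(\mu r\rho t)^2}\,.
\end{gather*}
The kernel $k$ is symmetric and homogeneous of degree $-2$, and $0<k\lesssim r\rho/(r^2+\rho^2)^2$. Hence
\[
\int_0^\infty k(r,\rho)\rho^{\pm1/2}\,\ud\rho=\kappa(\mu)\,r^{-1\pm1/2}\,,
\]
with the same constant for both signs (substitute $\rho\mapsto r^2/\rho$). On $[0,2)$ the function $\kappa$ is continuous and increases from $\kappa(0)=0$, while $2\pi^2\sqrt\nu$ decreases from $2\pi^2$ to $0$. Choose $\mu\in(0,2)$ with $\kappa(\mu)=2\pi^2\sqrt\nu$.

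Let $\xi^\pm\in H^{-1/4}$ correspond to $\varphi(r)=r^{\pm1/2}\mathbf 1_{\{r>1\}}$. Then $\widehat{T_0\xi^\pm}$ is bounded for $r<1$, and for $r>1$ it equals $\omega_3\int_0^1k(r,\rho)\rho^{\pm1/2}\,\ud\rho=O(r^{-3})$. Thus $T_0\xi^\pm\in H^{1/2}$, and
\begin{equation}\label{eq:skew}
\langle\xi^+,T_0\xi^-\rangle-\langle T_0\xi^+,\xi^-\rangle=\frac{4\pi}3\int_1^\infty\!\!\int_0^1k(r,\rho)\,\frac{r-\rho}{\sqrt{r\rho}}\,\ud\rho\,\ud r>0\,.
\end{equation}
The difference $T_\lambda-T_0$ consists of a real multiplier $O(\langle p\rangle^{-1})$ and a real symmetric kernel that is $O(D^{-2})$ for $|q|>1$. Cauchy--Schwarz in $Y$ gives $\iint|a(p)b(q)|D^{-2}\lesssim\|a\|_X\|b\|_X$. Therefore $T_\lambda\xi^\pm\in H^{1/2}$, and by Fubini's theorem the left-hand side of \eqref{eq:skew} is unchanged when $T_0$ is replaced by $T_\lambda$.

Put $\eta^\pm=2W_\lambda^{-1}T_\lambda\xi^\pm$ and $g^\pm=L^{-1}u_{\eta^\pm}+u_{\xi^\pm}$. By Lemma \ref{lem:asym} both functions satisfy \eqref{eq:TMS} with $\alpha=0$. By \eqref{eq:Green} and Proposition \ref{prop:charges}(iii), $\langle g^+,\Ho^*g^-\rangle-\langle\Ho^*g^+,g^-\rangle$ is twice the quantity \eqref{eq:skew}, so it is not zero.
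\end{proof}

As in \cite{MO}, Theorem \ref{thm:three} reduces the construction of TMS Hamiltonians to that of the self-adjoint extensions of $\cA_{\lambda,\alpha}$. Such extensions exist, for instance, when $S_0=0$ on the radial $H^{1/2}$-functions. Indeed, $\cA_{\lambda,\alpha}$ then commutes with the conjugation $\widehat\xi\mapsto\overline{\widehat\xi}$ of $H^{-1/2}_{W_\lambda}$, so its deficiency indices are equal. How many extensions there are for a given mass is a separate question, discussed in \cite{C15,MO2}.

\appendix

\section{Restrictions of a positive self-adjoint operator}\label{app}

\begin{lemma}\label{lem:abstract}
Let $L$ be a self-adjoint operator with $L\geqslant\lambda>0$. Let $S\subset L$ be closed and densely defined, and let $\cN=\ker S^*$.
\begin{itemize}
\item[(i)] $\cD(S)=\{F\in\cD(L)\,|\,LF\perp\cN\}$. The domain of $S^*$ consists of the vectors $g=F+u$, $F=f+L^{-1}w$, with uniquely determined $f\in\cD(S)$ and $u,w\in\cN$, and $S^*g=LF$.
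\item[(ii)] Any two such vectors satisfy
\begin{equation}\label{eq:Green}
\langle S^*g,g'\rangle-\langle g,S^*g'\rangle=\langle w,u'\rangle-\langle u,w'\rangle\,.
\end{equation}
\item[(iii)] For a densely defined operator $A$ in $\cN$, let $S_A$ be the restriction of $S^*$ given by $u\in\cD(A)$, $w=Au$. Then $(S_A)^*=S_{A^*}$. In particular, $S_A$ is self-adjoint if and only if $A$ is.
\item[(iv)] If $\cN\cap\cD(L^{1/2})=\{0\}$, then $\cD(S)$ is dense in $\cD(L^{1/2})$ for the form norm, so $L$ is the Friedrichs extension of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $S$ is closed and $S\geqslant\lambda$, its range is closed and equals $\cN^\perp$. This is the first claim. Given $g\in\cD(S^*)$, put $F=L^{-1}S^*g$. As $L\subset S^*$, we have $u:=g-F\in\cN$, and we decompose $LF=Sf+w$ orthogonally. Conversely, every $g$ of the stated form satisfies $S^*g=Sf+w$, which determines $f$, $w$, and then $u$.

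(ii) The left-hand side is $\langle LF,F'+u'\rangle-\langle F+u,LF'\rangle=\langle LF,u'\rangle-\langle u,LF'\rangle$, and $w,w'$ are the projections of $LF,LF'$ onto $\cN$.

(iii) From $S\subset S_A$ we get $(S_A)^*\subset S^*$. By \eqref{eq:Green}, a vector $g'\in\cD(S^*)$ lies in $\cD((S_A)^*)$ exactly when $\langle Au,u'\rangle=\langle u,w'\rangle$ for all $u\in\cD(A)$. This says that $u'\in\cD(A^*)$ and $w'=A^*u'$.

(iv) If $\phi\in\cD(L^{1/2})$ is orthogonal to $\cD(S)$ in the form sense, then $\langle\phi,Sf\rangle=\langle L^{1/2}\phi,L^{1/2}f\rangle=0$ for all $f\in\cD(S)$. Hence $\phi\in\cN$, and so $\phi=0$.
\end{proof}

\end{document}
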